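\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The octopus inequality and the spectral gap of $W(B_n)$]
{An elementary proof of the octopus inequality and of Cesi's spectral gap theorem for $W(B_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesi proved that a random walk on signed permutations, generated by weighted transpositions and single sign changes, has the same spectral gap as its projection to $2n$ points. We give a short proof from first principles. The main new ingredient is a proof of the octopus inequality of Caputo, Liggett and Richthammer that uses only an identity on four points, the formula for a variance, and the completion of a square. No characters, irreducible representations or branching rules are needed.
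\end{abstract}

\maketitle

\section{Introduction}

Let $W_n=W(B_n)$ be the group of permutations $g$ of $[\pm n]=\{\pm1,\dots,\pm n\}$ with $g(-x)=-g(x)$. The sign change $s_i$ exchanges $i$ and $-i$. The transposition $(ij)$ exchanges $i$ with $j$ and $-i$ with $-j$. Given weights $a_i\ge0$ and $b_{ij}\ge0$, put
\[
 H_b=\sum_{i<j}b_{ij}\bigl(1-(ij)\bigr),
 \qquad
 \Delta=\sum_i a_i(1-s_i)+H_b .
\]
A group acting on a finite set $Y$ acts orthogonally on $\R^Y$ by $(gf)(y)=f(g^{-1}y)$, and it acts on itself by left multiplication. Thus $\Delta$ acts as a positive semidefinite operator on both $\R^{W_n}$ and $\R^{[\pm n]}$. Let $\psi$ and $\psi_P$, respectively, be its smallest eigenvalues on the functions of sum zero in these two spaces. In the notation of \cite{Ces20}, they are $\psi_{W_n}(w)$ and $\psi_{W_n}(w,\mathbf P_n)$, where $w=\sum a_is_i+\sum b_{ij}(ij)$.

\begin{theorem}[{Cesi \cite[Theorem 1.2]{Ces20}}]\label{thm:main}
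For every $n\ge1$ and all nonnegative weights, $\psi=\psi_P$.
\end{theorem}

\subsection*{Previous proofs}
When the $a_i$ are large, Theorem~\ref{thm:main} gives Aldous' spectral gap conjecture for $S_n$. Caputo, Liggett and Richthammer \cite{CLR} proved that conjecture by an induction whose hard step is their \emph{octopus inequality}. Cesi quotes this inequality. He combines it with the irreducible representations of $W_n$, their branching rule, an eigenvalue interlacing argument, and a separate analysis of $W_2$.

Ghosh \cite{Gho} extended Theorem~\ref{thm:main} to wreath products $G\wr S_n$. Other families of weights were treated by Alon and Ghosh \cite{AG}, Levhari and Puder \cite{LP}, and Zhu \cite{ZhuW}. Zhu's reduction is very short and allows arbitrary sign changes, but for $W_n$ it leads to a representation of dimension $2^n+n-2$. To my knowledge, all these works take the octopus inequality or the main theorem of \cite{CLR} as an input.

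I know of three proofs of the octopus inequality. The original one \cite{CLR} uses coset decompositions to reduce to explicit matrices indexed by permutations of four and five points. Cesi's simplification \cite{Ces16} uses the representations of $S_4$ and $S_5$. Zhu's recent proof \cite{ZhuO} uses a Pl\"ucker relation of Karp and Purbhoo, central idempotents and the branching rule. In effect, all three square the weighted sum of transpositions. They then control the resulting expression, which is quartic in the weights, by an inequality on five points.

\subsection*{What is new}
The theorems in this paper are known. The contribution is a simpler proof of Theorem~\ref{thm:main} that includes its hard part and assumes nothing beyond the spectral theorem for real symmetric matrices.

\begin{itemize}
\item Section~\ref{sec:oct} gives a new proof of the octopus inequality. We split a supposed negative eigenvector into its even and odd parts under one transposition. On the even part, the inequality follows from the formula for a variance, and completing a square then gives a contradiction. There is no quartic expansion, no five-point inequality and no representation theory.

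\item Section~\ref{sec:signs} handles the signs by the triangle inequality. This replaces all the representation theory of $W_n$, the interlacing argument and the induction over $W_n$ in \cite{Ces20}. The device of replacing a function by the norms of its pieces is familiar from Schr\"odinger operators; see for example \cite{HO}.
\end{itemize}

Section~\ref{sec:aldous}, which joins these two steps, is not new. It is the induction of \cite{CLR}, found independently by Dieker \cite{Die} and building on work of Handjani and Jungreis \cite{HJ}. We give it in full.

\subsection*{Two standard identities}
Permutations are composed from right to left. An orthogonal involution $t$ of a Euclidean space is symmetric, and
\begin{equation}\label{eq:inv}
 2\ip{v}{(1-t)v}=\|(1-t)v\|^2 .
\end{equation}
If $\sum_i c_i=1$, then expanding the squares shows that, for any vectors $y_i$,
\begin{equation}\label{eq:var}
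 \sum_i c_i\|y_i\|^2-\sum_{i<j}c_ic_j\|y_i-y_j\|^2=\Bigl\|\sum_i c_iy_i\Bigr\|^2 .
\end{equation}

\section{The octopus inequality}\label{sec:oct}

In this section the symmetric group on $\{0,1,\dots,m\}$ acts orthogonally on a finite-dimensional Euclidean space $V$. The indices $i,j,k$ range over $\{1,\dots,m\}$. For distinct points $p,q\in\{0,\dots,m\}$ write $d_{pq}=1-(pq)$, and put $d_{pp}=0$.

\begin{lemma}\label{lem:four}
Let $i,j,k$ be distinct, and put
\[
 X=(0i)-(ki)-(0j)+(kj),\qquad \sigma=(0k)(ij).
\]
Then $\|u-\sigma u\|\le\|Xu\|$ for every $u\in V$.
\end{lemma}

\begin{proof}
The terms of $X$ are the sides of the square with consecutive vertices $0,i,k,j$, taken with alternating signs. Conjugation by $\sigma$ exchanges opposite sides, so $\sigma$ commutes with $X$. The two products of a pair of adjacent sides are the two $3$-cycles on their three vertices. Hence
\[
 X^2-4=2\bigl[(0i)(kj)+(0j)(ki)\bigr]-C,
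\]
where $C$ is the sum of all eight $3$-cycles on $\{0,i,j,k\}$.

The two elements in the bracket form, together with $1$ and $\sigma$, the Klein four-group. So right multiplication by $\sigma$ exchanges them. It also permutes the $3$-cycles, since these are the remaining even permutations of the four points. Therefore $(X^2-4)(1-\sigma)=0$. As $X$ is symmetric, the vector $z=(1-\sigma)u$ satisfies $\|Xz\|^2=\ip{z}{X^2z}=4\|z\|^2$. Thus
\[
 2\|z\|=\|Xz\|=\|(1-\sigma)Xu\|\le2\|Xu\|.\qedhere
\]
\end{proof}

\begin{theorem}[Octopus inequality \cite{CLR}]\label{thm:oct}
If $c_i\ge0$ and $\sum_i c_i=1$, then
\[
 K=2\sum_i c_i\,d_{0i}-2\sum_{i<j}c_ic_j\,d_{ij}
\]
is positive semidefinite on $V$.
\end{theorem}

\begin{proof}
We have
\[
 K=\sum_k c_kK_k,\qquad\text{where}\quad K_k=d_{0k}+\sum_i c_i(d_{0i}-d_{ki}).
\]
Suppose that $Kv=\lambda v$ with $v\ne0$ and $\lambda<0$. We show that $\ip{v}{K_kv}\ge0$ for every $k$. This contradicts $\ip{v}{Kv}<0$.

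Fix $k$ and put
\[
 t=(0k),\qquad r=1+c_k,\qquad D=\sum_{i\ne k}c_i\bigl((0i)-(ki)\bigr),
\]
so that $K_k=r(1-t)-D$. Write $v=v_+ + v_-$ with $tv_\pm=\pm v_\pm$.

\smallskip
\emph{Step 1: the even part.}
Put $y_k=0$ and $y_i=\bigl((0i)-(ki)\bigr)v_+$ for $i\ne k$, so that $\sum_i c_iy_i=Dv_+$. We claim that
\begin{equation}\label{eq:embed}
 \|d_{0i}v_+\|=\|y_i\|
 \quad\text{and}\quad
 \|d_{ij}v_+\|\le\|y_i-y_j\|
 \qquad\text{for all }i,j.
\end{equation}
For $i\ne k$, the relations $(ki)(0i)=(0i)t$ and $(0i)(ki)=(ki)t$ give
\[
 (ki)y_i=-d_{0i}v_+,\qquad (0i)y_i=d_{ki}v_+ .
\]
Also $d_{0k}v_+=0$. This proves the equality in \eqref{eq:embed}, and the inequality when one index is $k$. If $i,j,k$ are distinct, the inequality is Lemma~\ref{lem:four}, because $Xv_+=y_i-y_j$ and $\sigma v_+=(ij)v_+$.

Now \eqref{eq:inv}, \eqref{eq:embed} and \eqref{eq:var} give
\begin{equation}\label{eq:even}
 \ip{v_+}{Kv_+}
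 =\sum_i c_i\|d_{0i}v_+\|^2-\sum_{i<j}c_ic_j\|d_{ij}v_+\|^2
 \ge\|Dv_+\|^2 .
\end{equation}

\smallskip
\emph{Step 2: the cross terms.}
For $i\ne k$, the transpositions $(0i)$ and $(ki)$ have the same coefficient $c_i(c_k-1)$ in $K+rD$. Conjugation by $t$ exchanges them and fixes every other term. So $K+rD$ commutes with $t$ and preserves its two eigenspaces, which are orthogonal. On the other hand $tDt=-D$, so the symmetric operator $D$ maps each of these eigenspaces into the other. These two facts give, respectively,
\begin{equation}\label{eq:cross}
 \ip{v_+}{Kv_-}=-r\ip{Dv_+}{v_-},
 \qquad
 \ip{v}{K_kv}=2r\|v_-\|^2-2\ip{Dv_+}{v_-}.
\end{equation}

\smallskip
\emph{Step 3: completing the square.}
By \eqref{eq:even} and \eqref{eq:cross},
\begin{align*}
 0\ge\lambda\|v_+\|^2=\ip{v_+}{Kv}
 &\ge\|Dv_+\|^2-r\ip{Dv_+}{v_-}\\
 &=\|Dv_+-rv_-\|^2-\frac r2\ip{v}{K_kv}.
\end{align*}
Hence $\ip{v}{K_kv}\ge0$, as required.
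\end{proof}

\section{Permutations without signs}\label{sec:aldous}

On $\R^n$, the element $H_b$ acts as the weighted graph Laplacian, with quadratic form
\[
 Q_b(\phi)=\sum_{i<j}b_{ij}(\phi_i-\phi_j)^2 .
\]

\begin{theorem}[Aldous' conjecture \cite{CLR}]\label{thm:aldous}
Suppose that $\gamma\ge0$ and
\begin{equation}\label{eq:poinc}
 Q_b(\phi)\ge\gamma\min_{x\in\R}\sum_{i=1}^n(\phi_i-x)^2
 \qquad\text{for all }\phi\in\R^n .
\end{equation}
Then $\ip{f}{H_bf}\ge\gamma\|f\|^2$ for every $f\in\R^{S_n}$ of sum zero.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ we have $f=0$, so let $n\ge2$. Write $b_{in}=\beta c_i$ for $i<n$, with $\beta\ge0$, $c_i\ge0$ and $\sum_{i<n}c_i=1$. (If all $b_{in}$ vanish, take $\beta=0$ and any such $c$.) Define weights on $\{1,\dots,n-1\}$ by
\[
 b'_{ij}=b_{ij}+\beta c_ic_j .
\]
Then $H_b-H_{b'}=\frac\beta2K$, with $n$ in the role of $0$. By Theorem~\ref{thm:oct}, this difference is positive semidefinite on $\R^{S_n}$.

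The weights $b'$ satisfy \eqref{eq:poinc} on $n-1$ points with the same $\gamma$. Indeed, extend $\phi\in\R^{n-1}$ by $\phi_n=\sum_{i<n}c_i\phi_i$. Then \eqref{eq:var}, applied to $y_i=\phi_i-\phi_n$, gives
\[
 Q_{b'}(\phi_1,\dots,\phi_{n-1})=Q_b(\phi_1,\dots,\phi_n)
 \ge\gamma\min_x\sum_{i<n}(\phi_i-x)^2 .
\]

The functions of sum zero form an $H_b$-invariant subspace. So it suffices to show that $\lambda\ge\gamma$ whenever $H_bf=\lambda f$ and $f\ne0$ has sum zero. For $1\le k\le n$, define $\phi^k\in\R^n$ by
\[
 \phi^k_i=\sum_{g:\,g(k)=i}f(g).
\]
The vector $\phi^k$ has sum zero. The map $f\mapsto\phi^k$ commutes with the action of $S_n$, so $H_b\phi^k=\lambda\phi^k$. If some $\phi^k$ is nonzero, then \eqref{eq:poinc} gives $\lambda\ge\gamma$.

Otherwise $f$ has sum zero on each of the sets $\{g:g(k)=n\}$. These are the cosets $S_{n-1}g$, and $H_{b'}$ acts on the functions on each coset as it does on $\R^{S_{n-1}}$. Applying the induction hypothesis on each coset and adding, we get
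\[
 \lambda\|f\|^2=\ip{f}{H_bf}\ge\ip{f}{H_{b'}f}\ge\gamma\|f\|^2 .\qedhere
\]
\end{proof}

\section{Signs: proof of Theorem~\ref{thm:main}}\label{sec:signs}

Send $F\in\R^{[\pm n]}$ to the function $g\mapsto F(g(1))$ on $W_n$. This map is injective, commutes with the action of $W_n$, and takes functions of sum zero to functions of sum zero. Hence $\psi\le\psi_P$.

For the converse, identify an even or odd function on $[\pm n]$ with its restriction $\phi\in\R^n$ to $\{1,\dots,n\}$. On even functions $\Delta$ acts as $H_b$, so \eqref{eq:poinc} holds with $\gamma=\psi_P$. On odd functions, which all have sum zero, $\Delta$ acts as $H_b+2\operatorname{diag}(a_1,\dots,a_n)$. So
\begin{equation}\label{eq:odd}
 2\sum_i a_i\phi_i^2+Q_b(\phi)\ge\psi_P\sum_i\phi_i^2
 \qquad\text{for all }\phi\in\R^n .
\end{equation}
Take a nonzero $f\in\R^{W_n}$ of sum zero with $\Delta f=\psi f$.

\smallskip
\emph{Case 1: $f(gs_k)=f(g)$ for all $g$ and $k$.}
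The $s_k$ generate the kernel of the homomorphism $W_n\to S_n$ that forgets signs. So $f$ descends to a function on $S_n$ of sum zero, which is an eigenfunction of $H_b$ with eigenvalue $\psi$. Theorem~\ref{thm:aldous} gives $\psi\ge\psi_P$.

\smallskip
\emph{Case 2: for some $k$, the function $h(g)=f(g)-f(gs_k)$ is not identically zero.}
Left and right multiplication commute, so $\Delta h=\psi h$. Also $h(gs_k)=-h(g)$. Partition $W_n$ into the sets $E_i=\{g:|g(k)|=i\}$, and put
\[
 \phi_i=\Bigl(\sum_{g\in E_i}h(g)^2\Bigr)^{1/2},
 \qquad\text{so that}\quad \sum_i\phi_i^2=\|h\|^2 .
\]
For $g\in E_i$ we have $s_ig=gs_k$. Thus $h-s_ih=2h$ on $E_i$, and
\[
 \|h-s_ih\|^2\ge4\phi_i^2 .
\]
Left multiplication by $(ij)$ exchanges $E_i$ and $E_j$. By the triangle inequality, the restriction of $h-(ij)h$ to either set has norm at least $|\phi_i-\phi_j|$. Thus
\[
 \|h-(ij)h\|^2\ge2(\phi_i-\phi_j)^2 .
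\]
Combining these two bounds with \eqref{eq:inv} and \eqref{eq:odd} gives
\[
 \psi\|h\|^2=\ip{h}{\Delta h}
 \ge2\sum_i a_i\phi_i^2+Q_b(\phi)
 \ge\psi_P\|h\|^2 .
\]
So $\psi\ge\psi_P$ in both cases, and Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AG}
G.~Alon and S.~Ghosh,
\emph{Spectral gap for the signed interchange process with arbitrary sets},
arXiv:2510.04244 (2025).

\bibitem{CLR}
P.~Caputo, T.~M.~Liggett and T.~Richthammer,
\emph{Proof of Aldous' spectral gap conjecture},
J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{Ces16}
F.~Cesi,
\emph{A few remarks on the octopus inequality and Aldous' spectral gap conjecture},
Comm. Algebra \textbf{44} (2016), 279--302.

\bibitem{Ces20}
F.~Cesi,
\emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$},
Linear Algebra Appl. \textbf{586} (2020), 274--295; arXiv:1807.11833.

\bibitem{Die}
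A.~B.~Dieker,
\emph{Interlacings for random walks on weighted graphs and the interchange process},
SIAM J. Discrete Math. \textbf{24} (2010), 191--206.

\bibitem{Gho}
S.~Ghosh,
\emph{Aldous-type spectral gap results for the complete monomial group},
arXiv:2309.12154 (2023).

\bibitem{HJ}
S.~Handjani and D.~Jungreis,
\emph{Rate of convergence for shuffling cards by transpositions},
J. Theoret. Probab. \textbf{9} (1996), 983--993.

\bibitem{HO}
M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof,
\emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules},
Phys. Rev. A \textbf{16} (1977), 1782--1785.

\bibitem{LP}
N.~Levhari and D.~Puder,
\emph{Aldous-type spectral gaps in generalized symmetric groups},
arXiv:2605.22101 (2026).

\bibitem{ZhuW}
H.~Zhu,
\emph{Random walks on wreath products and spectral gaps for coloured interchange processes},
arXiv:2608.20613 (2026).

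\bibitem{ZhuO}
H.~Zhu,
\emph{Universal Pl\"ucker positivity and the Octopus inequality},
arXiv:2609.03746 (2026).

\end{thebibliography}

\end{document}
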